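\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Hess}{\mathcal{B}}
\newcommand{\JW}{{}^J W}
\newcommand{\vx}{\mathbf{x}}

\begin{document}

\title[Restricting the dot action]{A short proof of the restriction formula for the dot action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
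A Weyl group acts on the cohomology of each of its regular semisimple Hessenberg varieties by the dot action. Liao, Precup, and Shareshian showed that the restriction of this representation to a parabolic subgroup of type $A$ is a sum of shifted dot action representations of that subgroup. They conjectured the same formula for every parabolic subgroup.

We give a short proof that works directly from the definition of the action. It consists of one division of polynomials and one dimension count. Since the type of the subgroup plays no role, it proves the conjecture as well.
\end{abstract}

\maketitle

\section{Introduction: Background, notation, and results}

Our goal is to explain, as simply as we can, how Tymoczko's dot action of a Weyl group $W$ restricts to a parabolic subgroup $W_J$. The main theorem of Liao, Precup, and Shareshian in \cite{LPS} answers this question when all components of $W_J$ have type $A$. Their proof compares the invariants of the two sides of the formula, and depends on a deep result about singular Hessenberg varieties. Here we write down maps between the two sides instead. The resulting argument is elementary and applies to every $J$.

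\subsection{The formula in the classical types}
We begin with the most concrete case. Let $\Phi$ be a root system of type $B_n$, $C_n$, or $D_n$ in its usual coordinates, and let $J=\{e_i-e_{i+1}:1\le i<n\}$, so that $W_J\cong S_n$. An order ideal $I\subseteq\Phi^+$ determines a Hessenberg space $H$ and a regular semisimple Hessenberg variety $\Hess(s,H)$. For $v$ in the set $\JW$ of shortest representatives of the right cosets of $W_J$, let $\ell_H(v)$ count the negative roots in $v(I)$. Let $\Gamma_{H,v}$ be the graph on $[n]$ in which $i<j$ are adjacent when $e_i-e_j\in v(I)$.

Write $X_\Gamma(\vx;t)$ for the chromatic quasisymmetric function of Shareshian and Wachs \cite{SW}, $\ch$ for the Frobenius characteristic, and $\omega$ for the standard involution on symmetric functions.

\begin{thm}[{\cite[Theorem 1.1]{LPS}}]\label{thm.classical}
In this setting, each $\Gamma_{H,v}$ is a naturally labeled unit interval graph, and
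\[
\sum_{j\ge0}\ch\left(H^{2j}(\Hess(s,H))\big\downarrow^W_{W_J}\right)t^j
=\sum_{v\in\JW}t^{\ell_H(v)}\,\omega X_{\Gamma_{H,v}}(\vx;t).
\]
\end{thm}

\subsection{Background, definitions and notation}\label{sec.background}
Fix a connected reductive complex group $G$, a Borel subgroup $B$, and a maximal torus $T\le B$ of dimension $r$. Their Lie algebras are $\fg$, $\fb$, and $\ft$. These choices determine the Weyl group $W$ with its length function $\ell$, the roots $\Phi=\Phi^+\sqcup\Phi^-\subseteq\ft^*$, and the simple roots $\Delta$. The reflection in a root $\alpha$ is $s_\alpha$. All cohomology has complex coefficients.

An $\Ad(B)$-stable subspace $H$ with $\fb\subseteq H\subseteq\fg$ is called a \emph{Hessenberg space}. It has the form
\[
H=\fb\oplus\bigoplus_{\alpha\in I}\fg_{-\alpha}
\]
for a lower order ideal $I\subseteq\Phi^+$, which we call the \emph{ideal of $H$}. For $w\in W$, put
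\[
\ell_H(w):=|w(I)\cap\Phi^-|.
\]
We fix a regular element $s\in\ft$. The \emph{regular semisimple Hessenberg variety} of $H$ is
\[
\Hess(s,H):=\{gB\in G/B:\Ad(g^{-1})s\in H\}.
\]

We use only two facts about this variety. The first is due to De Mari, Procesi, and Shayman \cite[Section III]{DPS}: $\Hess(s,H)$ has no odd cohomology, and
\begin{equation}\label{eq.betti}
\sum_{j\ge0}\dim H^{2j}(\Hess(s,H))\,t^j=\sum_{w\in W}t^{\ell_H(w)}.
\end{equation}

The second is the presentation of the cohomology through which the dot action is defined. Let $R:=\Sym(\ft^*)$, graded with $\ft^*$ in degree one, and let $R_+$ be the ideal generated by $\ft^*$. For a graded $R$-module $F$, write $\overline F:=F/R_+F$. Set
\begin{equation}\label{eq.gkm}
M(H):=\{f:W\to R\ \mid\ f(w)\equiv f(ws_\alpha)\bmod w(\alpha)\text{ for all }w\in W,\ \alpha\in I\}.
\end{equation}
By the theory of Goresky, Kottwitz, and MacPherson \cite{GKM}, $M(H)$ is the $T$-equivariant cohomology of $\Hess(s,H)$, with degrees halved. It is a free graded $R$-module, and
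\[
\overline{M(H)}_j=H^{2j}(\Hess(s,H)).
\]
The group $W$ acts on $M(H)$ by
\begin{equation}\label{eq.dot}
(u\cdot f)(w):=u\bigl(f(u^{-1}w)\bigr).
\end{equation}
Since $u\cdot(pf)=u(p)(u\cdot f)$ for $p\in R$, this action descends to $\overline{M(H)}$. The result is the \emph{dot action}. See Tymoczko \cite{Tym} for type $A$ and \cite[Section 8]{AHMMS} for all types. (The latter reference takes $G$ semisimple. A central torus with Lie algebra $\fz$ acts trivially on $G/B$. It tensors both $M(H)$ and the equivariant cohomology with $\Sym(\fz^*)$, and does not change the representation $\overline{M(H)}$.)

Freeness and \eqref{eq.betti} give the Hilbert series
\begin{equation}\label{eq.hilb}
\Hilb M(H):=\sum_{j\ge0}\dim M(H)_j\,t^j=\frac{1}{(1-t)^r}\sum_{w\in W}t^{\ell_H(w)}.
\end{equation}

In type $A$ the dot action is known. The ideals $I\subseteq\Phi^+(A_{n-1})$ correspond to the \emph{naturally labeled unit interval graphs} $\Gamma(I)$ on $[n]$, where $i<j$ are adjacent when $e_i-e_j\in I$. Brosnan and Chow \cite[Theorem 129]{BrCh}, and then Guay-Paquet \cite{GP}, proved the conjecture from \cite{SW} that
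\begin{equation}\label{eq.bc}
\sum_{j\ge0}\ch\bigl(H^{2j}(\Hess(s,H))\bigr)t^j=\omega X_{\Gamma(I)}(\vx;t).
\end{equation}
We need \eqref{eq.bc} only for Theorem~\ref{thm.classical}. For recent computations of the dot action in other types by means of character sheaves, see Brosnan, Hong, and Lee \cite{BHL}.

\subsection{Parabolic subgroups and the general result}
A subset $J\subseteq\Delta$ determines a root system $\Phi_J:=\Phi\cap\Z J$ and a Levi subgroup $L_J\ge T$. This group has Lie algebra $\fl_J$, Borel subgroup $B_J:=B\cap L_J$, and Weyl group $W_J=\langle s_\alpha:\alpha\in J\rangle$. Every coset $W_Jw$ has a unique shortest element, and $\JW$ is the set of these elements. For $v\in\JW$ with representative $\dot v\in N_G(T)$, put
\[
H_v:=\Ad(\dot v)H\cap\fl_J.
\]
This is a Hessenberg space in $\fl_J$ (see Lemma~\ref{lem.roots}), so $W_J$ has a dot action on the cohomology of $\Hess(s,H_v)\subseteq L_J/B_J$.

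\begin{thm}\label{thm.main}
For every Hessenberg space $H\subseteq\fg$, every $J\subseteq\Delta$, and every $j\ge0$, there is an isomorphism of $W_J$-representations
\[
H^{2j}(\Hess(s,H))\big\downarrow^W_{W_J}\ \cong\ \bigoplus_{v\in\JW}H^{2(j-\ell_H(v))}(\Hess(s,H_v)).
\]
\end{thm}

This statement is \cite[Conjecture 1.3]{LPS}. The main result of that paper, \cite[Theorem 1.4]{LPS}, is the case in which every component of $\Phi_J$ has type $A$. We know of no earlier proof for general $J$.

The proof in \cite{LPS} computes the dimension of the $W_K$-invariants of each side for all $K\subseteq J$. To do so, it uses Precup's paving of regular Hessenberg varieties \cite{Pre13}, and a theorem of B\u{a}libanu and Crooks \cite{BaCr} identifying the cohomology of those varieties with the invariants. That theorem rests in turn on the interpretation of the dot action as monodromy, the local invariant cycle theorem, and the palindromicity theorem of \cite{Pre18}. Symmetric functions then recover the representation from the dimensions, which is possible only in type $A$. The proof below uses none of these tools. Its geometric input is \eqref{eq.hilb}, which does not involve the group action.

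Our method has precedents. The closest is due to Guay-Paquet \cite{GP}, who treats $W=S_n$. He filters equivariant cohomology using the orbits of a Young subgroup on the moment graph, in order to show that the dot action respects a coproduct. We use the same kind of filtration for an arbitrary Weyl group, and identify all its layers at once by counting dimensions. Division by the product of the labels of downward edges is a standard device in Morse theory on moment graphs; see Guillemin and Zara \cite{GZ}. Geometrically, the filtration is modeled on the Bia{\l}ynicki-Birula decomposition \cite{BB} for a one-parameter subgroup with centralizer $L_J$, though we do not use this interpretation.

\subsection{Outline of the paper}
Section~\ref{sec.proof} contains the whole proof of Theorem~\ref{thm.main}. In Section~\ref{sec.classical} we deduce Theorem~\ref{thm.classical} and work out an example in which $W_J$ is not of type $A$.

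\section{The proof of Theorem \ref{thm.main}}\label{sec.proof}

We will restrict functions in $M(H)$ to the cosets $W_Jv$, one coset at a time. Recall from \cite[Proposition 5.7]{Hum} that, for $\alpha\in\Phi^+$ and $w\in W$,
\begin{equation}\label{eq.length}
\ell(ws_\alpha)<\ell(w)\iff w(\alpha)\in\Phi^-.
\end{equation}
The first lemma is known (see \cite[Proposition 5.2]{Pre13} and \cite[Lemma 2.2]{LPS}). We include its proof to keep the argument self-contained.

\begin{lemma}\label{lem.roots}
Let $v\in\JW$. Then $H_v$ is a Hessenberg space in $\fl_J$ with ideal $I_v:=v(I)\cap\Phi_J\subseteq\Phi_J^+$, and $\ell_H(yv)=\ell_H(v)+\ell_{H_v}(y)$ for all $y\in W_J$.
\end{lemma}

\begin{proof}
As $v$ is shortest in its coset, \eqref{eq.length} gives $v^{-1}(J)\subseteq\Phi^+$. So $v^{-1}$ preserves the sign of every root in $\Phi_J$. In particular, $I_v\subseteq\Phi_J^+$ and $\dot v^{-1}B_J\dot v\le B$. The second inclusion shows that $H_v$ is $B_J$-stable and contains $\fb\cap\fl_J$. For $\beta\in\Phi_J^+$, we have $\fg_{-\beta}\subseteq H_v$ exactly when $v^{-1}(\beta)\in I$, so the ideal of $H_v$ is $I_v$.

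The number $\ell_H(yv)$ counts the roots $\gamma\in v(I)$ with $y(\gamma)\in\Phi^-$. Those in $\Phi_J$ contribute $\ell_{H_v}(y)$. A root outside $\Phi_J$ keeps its sign under $y$, since $y$ changes only the coefficients of simple roots in $J$. All negative roots of $v(I)$ lie outside $\Phi_J$, so the remaining contribution is $\ell_H(v)$.
\end{proof}

Because $L_J$ also has maximal torus $T$, Section~\ref{sec.background} applies to $H_v$ with the same ring $R$. Thus $M(H_v)$ is a free $R$-module of functions $W_J\to R$.

List the elements of $\JW$ as $v_1,\ldots,v_m$ in order of weakly increasing length, and define
\[
F_i:=\{f\in M(H):f\text{ vanishes on }W_Jv_k\text{ for all }k<i\}.
\]
Then $M(H)=F_1\supseteq\cdots\supseteq F_{m+1}=0$ is a chain of graded $R$-submodules. Each is $W_J$-stable by \eqref{eq.dot}.

\begin{lemma}\label{lem.divide}
Let $v=v_i$, and let $p\in R$ be the product of the $\ell_H(v)$ negative roots in $v(I)$. The formula
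\[
\rho_i(f)(y):=\frac{f(yv)}{y(p)}\qquad(y\in W_J)
\]
defines an $R$-linear, $W_J$-equivariant map $\rho_i:F_i\to M(H_v)$. It lowers degrees by $\ell_H(v)$ and has kernel $F_{i+1}$.
\end{lemma}

\begin{proof}
Let $f\in F_i$, $g:=\rho_i(f)$, and $y\in W_J$. The linear forms $yv(\alpha)$ with $\alpha\in I$ are pairwise nonproportional, and $y(p)$ is the product of those with $v(\alpha)\in\Phi^-$.

First, $g(y)$ is a polynomial. If $\alpha\in I$ and $v(\alpha)\in\Phi^-$, then $vs_\alpha$ is shorter than $v$ by \eqref{eq.length}, so $W_Jvs_\alpha=W_Jv_k$ for some $k<i$. Hence $f(yvs_\alpha)=0$, and $yv(\alpha)$ divides $f(yv)$ by \eqref{eq.gkm}. Therefore $y(p)$ divides $f(yv)$.

Next, $g$ satisfies the congruences defining $M(H_v)$. Let $\beta=v(\alpha)\in I_v$, so that $ys_\beta v=yvs_\alpha$. Since $s_\beta$ acts trivially on $R/(\beta)$, we have $ys_\beta(p)\equiv y(p)$ modulo $y(\beta)$. Together with \eqref{eq.gkm}, this gives
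\[
y(p)\,g(y)=f(yv)\equiv f(ys_\beta v)=ys_\beta(p)\,g(ys_\beta)\equiv y(p)\,g(ys_\beta)\pmod{y(\beta)}.
\]
As $v(\alpha)$ is positive, the prime element $y(\beta)=yv(\alpha)$ does not divide $y(p)$. We may therefore cancel $y(p)$, and so $g\in M(H_v)$.

Finally, for $u\in W_J$,
\[
\rho_i(u\cdot f)(y)=\frac{u\bigl(f(u^{-1}yv)\bigr)}{y(p)}=u\left(\frac{f(u^{-1}yv)}{u^{-1}y(p)}\right)=(u\cdot g)(y).
\]
The claims about linearity, degree, and kernel are immediate from the formula for $\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.divide}, $\rho_i$ embeds $F_i/F_{i+1}$ in $M(H_{v_i})$ with a degree shift. So, coefficient by coefficient,
\begin{align*}
\Hilb M(H)=\sum_{i=1}^m\Hilb(F_i/F_{i+1})
&\le\sum_{v\in\JW}t^{\ell_H(v)}\Hilb M(H_v)\\
&=\frac{1}{(1-t)^r}\sum_{v\in\JW}\,\sum_{y\in W_J}t^{\ell_H(yv)}=\Hilb M(H),
\end{align*}
where the second line uses \eqref{eq.hilb} and Lemma~\ref{lem.roots}. Equality must hold, so every $\rho_i$ is surjective.

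Since $M(H_{v_i})$ is free, the exact sequence $0\to F_{i+1}\to F_i\to M(H_{v_i})\to0$ splits as a sequence of $R$-modules. It therefore stays exact modulo $R_+$. Its maps are $W_J$-equivariant, so in degree $j$ we obtain an exact sequence of $W_J$-representations
\[
0\longrightarrow(\overline{F_{i+1}})_j\longrightarrow(\overline{F_i})_j\longrightarrow H^{2(j-\ell_H(v_i))}(\Hess(s,H_{v_i}))\longrightarrow0.
\]
These sequences split by Maschke's theorem. As $(\overline{F_1})_j=H^{2j}(\Hess(s,H))$ and $F_{m+1}=0$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm.classical} and an example}\label{sec.classical}

When $\Phi_J$ has type $A_{n-1}$, each summand in Theorem~\ref{thm.main} is computed by \eqref{eq.bc}. The deduction is the same as in \cite{LPS}.

\begin{proof}[Proof of Theorem~\ref{thm.classical}]
By Lemma~\ref{lem.roots}, $I_v$ is an ideal in $\Phi_J^+=\Phi^+(A_{n-1})$. Hence $\Gamma_{H,v}=\Gamma(I_v)$ is a naturally labeled unit interval graph. Now take Frobenius characteristics in Theorem~\ref{thm.main} and apply \eqref{eq.bc} to each $H_v$.
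\end{proof}

We close with a restriction that \cite[Theorem 1.4]{LPS} does not cover.

\begin{example}
Let $\Phi=B_3$ and $I=\{e_1-e_2,\ e_2-e_3,\ e_1-e_3,\ e_2,\ e_3\}$. Take $J=\{e_2-e_3,\ e_3\}$, so that $\Phi_J$ has type $B_2$. An element $v\in\JW$ is determined by $v^{-1}(e_1)$, because $v^{-1}$ sends $e_2,e_3$ to the two remaining basis vectors in increasing order of index. The six elements give the following data.
\[
\begin{array}{c|cccccc}
v^{-1}(e_1)&e_1&e_2&e_3&-e_3&-e_2&-e_1\\ \hline
\ell_H(v)&0&1&2&1&2&2\\
I_v&J\cup\{e_2\}&J&J&J&J&J\cup\{e_2\}
\end{array}
\]
Let $P$ and $Q$ be the graded dot action representations of $W_J$ for the ideals $J\cup\{e_2\}$ and $J$, respectively. Theorem~\ref{thm.main} says that
\[
\sum_{j\ge0}H^{2j}(\Hess(s,H))\big\downarrow^W_{W_J}t^j=(1+t^2)P+(2t+2t^2)Q.
\]
By \eqref{eq.betti}, $P$ and $Q$ have graded dimensions $(1+t)^3$ and $1+6t+t^2$. The right side thus has graded dimension $1+5t+18t^2+18t^3+5t^4+t^5$. This agrees with \cite[Example 3.9]{LPS}, where the same representation is restricted to $S_3$.
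\end{example}

\end{document}
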